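# Blowup for NLS with almost periodic data: the mean moves along a ray

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oh proved that Schrödinger equations with a monomial nonlinearity are locally well-posed for almost periodic data with absolutely convergent Fourier series. He also proved that solutions of $i\partial_tu+\partial_x^2u=\lambda|u|^p$ blow up under a sign condition on the mean $M(f)$ of the datum. We give short, complete proofs of both theorems. Blowup follows from one change of variable, which yields the optimal lifespan bound
$$T_\pm\le\int_0^\infty|M(f)\mp i\lambda s|^{-p}\,ds .$$

## 1. Introduction

### 1.1. Oh's theorems

Fix real numbers $\omega_1,\omega_2,\dots$, not necessarily independent, and let $G$ be the group of their finite integer combinations. Let $\mathcal A=\mathcal A_{\boldsymbol\omega}(\mathbb R)$ be the space of functions
$$g(x)=\sum_{\xi\in G}a_\xi e^{i\xi x}\qquad\text{with}\qquad\|g\|:=\sum_{\xi\in G}|a_\xi|<\infty .$$
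The mean value and the free propagator are
$$M(g)=\lim_{L\to\infty}\frac1{2L}\int_{-L}^Lg\,dx,\qquad S(t)g=\sum_{\xi\in G}a_\xi e^{-i\xi^2t}e^{i\xi x}.$$

Let $N(u)=\lambda u^k\bar u^{p-k}$, where $p\ge1$ and $0\le k\le p$ are integers and $\lambda\in\mathbb C\setminus\{0\}$. A *solution* of
$$i\partial_tu+\partial_x^2u=N(u),\qquad u(0)=f,$$
on an interval $J\ni0$ is a function $u\in C(J;\mathcal A)$ satisfying
$$u(t)=S(t)f-i\int_0^tS(t-t')N(u(t'))\,dt'.\tag{1}$$

The following are Theorems 1.7 and 1.9 of [O2], in the arXiv numbering. We add the blowup alternative (c) to the first.

**Theorem 1 (local well-posedness).**

(a) For every $r>0$ there is $\tau(r)>0$ such that each $f\in\mathcal A$ with $\|f\|\le r$ has a solution on $[-\tau(r),\tau(r)]$. The solution map is Lipschitz from this ball to $C([-\tau(r),\tau(r)];\mathcal A)$.

(b) Two solutions with the same datum agree wherever both are defined.

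(c) There is a maximal solution, defined on an open interval $(-T_-,T_+)$. If $T_\pm<\infty$, then $\|u(t)\|\to\infty$ as $t\to\pm T_\pm$.

**Theorem 2 (blowup).** Let $p\in2\mathbb N$, $N(u)=\lambda|u|^p$, $f\in\mathcal A$ and $m=M(f)$.

(i) If $\operatorname{Re}\lambda\cdot\operatorname{Im}m<0$ or $\operatorname{Im}\lambda\cdot\operatorname{Re}m>0$, then $T_+<\infty$ and $\|u(t)\|\to\infty$ as $t\nearrow T_+$.

(ii) If $\operatorname{Re}\lambda\cdot\operatorname{Im}m>0$ or $\operatorname{Im}\lambda\cdot\operatorname{Re}m<0$, then $T_-<\infty$ and $\|u(t)\|\to\infty$ as $t\searrow-T_-$.

In particular, $\min(T_-,T_+)<\infty$ if either product is nonzero.

These hypotheses force $\lambda\neq0$, so our standing assumption loses nothing.

### 1.2. Earlier proofs

The only proof of Theorem 2 that I know is Oh's. It uses Zhang's test function method [Z], following Ikeda–Wakasugi [IW] and Oh's periodic result [O1]. Oh first shows, by trigonometric approximation, that solutions of (1) are weak solutions. He then tests against powers of a two-parameter space-time cutoff, estimates the errors, and takes two successive limits to conclude that a global solution must vanish.

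On the torus a shorter method is known. Fujiwara and Ozawa [FO2, FO3] study the zero Fourier mode of $H^2$ solutions. In the account given in [FG, §1], where $\lambda=1$, the argument has three steps:

1. Choose $\alpha\in\mathbb C$ with $\operatorname{Re}\alpha>0$ such that $y=-\operatorname{Im}(\alpha\int u\,dx)$ is initially positive.
2. Derive $y'\ge C\operatorname{Re}(\alpha)\,y^p$.
3. Integrate this inequality.

This gives explicit lifespan estimates and the sharp blowup condition on the mean for periodic data. Fujiwara and Georgiev [FG] further show that, for $p=2$ on the circle, every forward global solution is constant in space.

Theorem 1 is proved in [O2] by a contraction, after three lemmas on the space and the linear equation. See also Papenburg [P] for quasi-periodic data.

### 1.3. What is new

We deduce Theorem 2 from the following stronger statement.

**Theorem 3.** Let $p\in2\mathbb N$, $N(u)=\lambda|u|^p$, $f\in\mathcal A$ and $m=M(f)$. Fix a sign. If the ray $\{m\mp i\lambda s:s\ge0\}$ misses the origin, then
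$$T_\pm\le\int_0^\infty\frac{ds}{|m\mp i\lambda s|^p}<\infty.\tag{2}$$

The proof consists of the three formulas (5)–(7) below. It needs none of the weak formulation, approximation, cutoffs, error estimates or iterated limits of [O2].

The idea of averaging the equation and using convexity is due to Fujiwara and Ozawa for this equation on the torus. For parabolic equations it goes back to Kaplan [Ka]. We apply it directly to (1), so no spatial regularity is needed. We also remove the choice of $\alpha$ and the projection onto a real quantity whose sign must be tracked. The complex mean moves along a ray, and we take its position on that ray as the integration variable.

This last simplification is small compared with the removal of the test function method, but it makes the bound exact. For example, take $p=2$ and $\lambda=m=1$. Projecting with $\alpha=e^{-i\theta}$ gives $T_+\le1/(\sin\theta\cos\theta)$, which is at best $2$. Formula (2) gives $\pi/2$, which is attained.

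For Theorem 1 we use the classical contraction scheme [S] and claim no new idea. Treating $\mathcal A$ as $\ell^1(G)$ reduces the preparation to three observations.

Sections 2–4 contain the complete proofs of Theorems 1–3. Section 5 is not needed for them. It identifies the equality case in (2) and extends the bound to weak solutions.

## 2. The space $\mathcal A$

The average of $e^{i\xi x}$ over $[-L,L]$ has modulus at most $1$. It equals $1$ if $\xi=0$ and tends to $0$ otherwise. Termwise averaging therefore gives $a_\xi=M(ge^{-i\xi x})$. So $g$ determines its coefficients, and $\mathcal A$ is a Banach space isometric to $\ell^1(G)$.

Oh defines $\mathcal A$ as the set of almost periodic functions with frequencies in $G$ and summable Fourier coefficients. This is the same space. Our series are uniform limits of trigonometric polynomials, so they are almost periodic. The converse follows from Bohr's uniqueness theorem: two almost periodic functions with the same Fourier coefficients are equal [Kz, Ch. VI, §5]. That theorem is used only to match the definitions.

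We need three facts.

**(A)** *$\mathcal A$ is closed under products and conjugation, with $\|g_1g_2\|\le\|g_1\|\|g_2\|$ and $\|\bar g\|=\|g\|$.*

Multiply or conjugate the absolutely convergent series, and use that $G$ is a group.

**(B)** *The maps $S(t)$ form a group of linear isometries, and $(t,g)\mapsto S(t)g$ is continuous.*

The first claim is immediate. Continuity in $t$ follows from dominated convergence for sums. Joint continuity follows because the maps are isometries.

**(C)** *$M$ is a bounded linear functional, $M(S(t)g)=M(g)$, and $M(|g|^p)\ge|M(g)|^p$ for $p\in2\mathbb N$.*

The first two claims hold because $M(g)=a_0$. For the third, $|g|^p\in\mathcal A$ by (A). Apply Jensen's inequality on $[-L,L]$ and let $L\to\infty$.

By (A) and (B), the integral in (1) is the Riemann integral of a continuous $\mathcal A$-valued function.

## 3. Proof of Theorem 1

**(a)** Put $K=p|\lambda|(2r)^{p-1}$ and $\tau(r)=1/(2K)$. By (A), changing one factor at a time, $N$ is $K$-Lipschitz on the ball of radius $2r$ in $\mathcal A$.

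Let $J\subset[-\tau(r),\tau(r)]$ be a compact interval containing $0$. Let $B$ be the closed ball of radius $2r$ in $C(J;\mathcal A)$, with the supremum norm $\|\cdot\|_J$. Write $\Phi_fu$ for the right side of (1). By (B), it is continuous in $t$, and
$$\|\Phi_fu-\Phi_gv\|_J\le\|f-g\|+\tfrac12\|u-v\|_J\qquad(u,v\in B).\tag{3}$$

Taking $g=0$ and $v=0$ shows that $\Phi_f$ maps $B$ into itself when $\|f\|\le r$. Taking $g=f$ shows that it is a contraction, so it has exactly one fixed point in $B$. For the fixed points $u,v$ of $\Phi_f,\Phi_g$, inequality (3) gives $\|u-v\|_J\le2\|f-g\|$.

**(b)** Equation (1) is equivalent to $u(0)=f$ together with
$$\frac d{dt}\big[S(-t)u(t)\big]=-iS(-t)N(u(t)).\tag{4}$$
Condition (4) is local in time and, by the group law, invariant under time translation. So solutions can be restarted at any time, and glued when they agree on overlapping intervals.

The set where two solutions with the same datum agree is nonempty and closed in their common interval. It is also open. Indeed, restart at a point $t_0$ of this set and take $r>\|u(t_0)\|$. On a short enough interval both solutions lie in $B$, so they coincide there. By connectedness they agree everywhere.

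**(c)** By (b), the union of all solutions with datum $f$ is a solution. If $\|u(t)\|\le r$, restarting at $t$ shows that its domain contains $[t-\tau(r),t+\tau(r)]$. So the domain is open, and $\|u(t)\|>r$ whenever $t$ is within $\tau(r)$ of a finite endpoint. Since $r$ is arbitrary, (c) follows. ∎

## 4. Proof of blowup

**Proof of Theorem 3.** For $0\le t<T_\pm$, define the nonnegative $C^1$ function
$$h(t)=\int_0^tM\big(|u(\pm t')|^p\big)\,dt'.$$
Apply $M$ to (1). By (C), it passes through the integral and removes the propagators:
$$M(u(\pm t))=m\mp i\lambda h(t).\tag{5}$$
The inequality in (C) now reads
$$h'(t)\ge|m\mp i\lambda h(t)|^p.\tag{6}$$
The right side is positive because the ray misses the origin. Divide by it, integrate, and substitute $s=h(t')$:
$$t\le\int_0^t\frac{h'(t')\,dt'}{|m\mp i\lambda h(t')|^p}=\int_0^{h(t)}\frac{ds}{|m\mp i\lambda s|^p}\le\int_0^\infty\frac{ds}{|m\mp i\lambda s|^p}.\tag{7}$$
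The last integral is finite, since its integrand is continuous on $[0,\infty)$ and is $O(s^{-p})$ at infinity. Letting $t\nearrow T_\pm$ proves (2). ∎

**Proof of Theorem 2.** If the ray meets the origin, then $m=\pm i\lambda s$ for some $s\ge0$, and so
$$\operatorname{Re}\lambda\cdot\operatorname{Im}m=\pm s(\operatorname{Re}\lambda)^2,\qquad\operatorname{Im}\lambda\cdot\operatorname{Re}m=\mp s(\operatorname{Im}\lambda)^2.$$
The hypothesis of (i) excludes this for the upper signs, and that of (ii) excludes it for the lower signs. Theorem 3 gives $T_+<\infty$ and $T_-<\infty$, respectively. The norm diverges by Theorem 1(c). ∎

## 5. Complements

We state these for positive times. Negative times are treated in the same way, with $-\lambda$ in place of $\lambda$ in the ray.

### 5.1. Theorem 3 is optimal

**Proposition 4.** Let $p\in2\mathbb N$, $N(u)=\lambda|u|^p$, $f\in\mathcal A$ and $m=M(f)$.

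(a) If $m\notin i\lambda[0,\infty)$, then $T_+$ equals the integral in (2) if and only if $f$ is constant.

(b) If $m\in i\lambda[0,\infty)$, then the constant datum $m$ has $T_+=\infty$.

(c) If $T_+=\infty$, then $m=i\lambda\int_0^\infty M(|u(t)|^p)\,dt$.

*Proof.* Jensen's inequality and multiplication of series give
$$M(|f|^p)\ge M(|f|^2)^{p/2}=\Big(\sum_\xi|a_\xi|^2\Big)^{p/2},\tag{8}$$
where $a_\xi$ are the coefficients of $f$.

(a) If $f$ is not constant, (8) shows that (6) is strict at $t=0$. The first integrand in (7) is then at least $1$ everywhere and exceeds $1$ near $0$. So the bound on $T_+$ is strict.

If $f$ is constant, apply Theorem 1 with $G=\{0\}$. The resulting maximal solution is constant in $x$. It is also maximal in $\mathcal A$, because its norm diverges at any finite endpoint. For this solution, (6) and the first step of (7) are equalities. Moreover $|m-i\lambda h(t)|=\|u(t)\|\to\infty$ as $t\nearrow T_+$, so $h(t)\to\infty$. Equality follows.

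(b) For $m=i\lambda s$ with $s\ge0$, the solution is
$$u(t)=m\big(1+(p-1)|\lambda|^ps^{p-1}t\big)^{-1/(p-1)}.$$

(c) By Theorem 3, $m=i\lambda s$ with $s\ge0$, so $M(u(t))=i\lambda(s-h(t))$. Applying Theorem 3 from time $t$ gives $h(t)\le s$. Thus $h$ increases to a limit $\ell\le s$. By (6), $h'\ge|\lambda|^p(s-\ell)^p$ for all $t\ge0$. Since $h$ is bounded, $\ell=s$. ∎

Part (c) evaluates the integral that is shown to be finite in [O2, Remark 1.10]. Together with (8), it shows that every nonzero datum of mean zero blows up in both time directions. The sets $\pm i\lambda[0,\infty)$ meet only at $0$. Hence **the only solution in $\mathcal A$ defined for all $t\in\mathbb R$ is $u=0$**.

On the torus, part (b) and blowup for nonzero data of mean zero are known; see [FO2] and [FG, §1]. I claim no priority for the periodic case of Theorem 3 or Proposition 4.

### 5.2. Weak solutions

Oh's argument also excludes global weak solutions that are locally bounded in time with values in $\mathcal A$. The substitution (7) gives this too, with no almost periodicity or growth assumption on the solution. We replace $M$ by a weighted average, in the spirit of [FO1].

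**Proposition 5.** Let $p>1$ be real, let $0<T<\infty$, and let $f$ be any uniform limit of trigonometric polynomials, with mean $m\notin i\lambda[0,\infty)$. Suppose that $u\in L^p_{\rm loc}([0,T)\times\mathbb R)$ satisfies
$$\int_0^T\!\!\int u\,(-i\partial_t\phi+\partial_x^2\phi)\,dx\,dt=i\int f\,\phi(0,\cdot)\,dx+\lambda\int_0^T\!\!\int|u|^p\phi\,dx\,dt$$
for all $\phi\in C_c^\infty((-\infty,T)\times\mathbb R)$. Then $T\le\int_0^\infty|m-i\lambda s|^{-p}\,ds$.

*Proof.* There is $c>0$ such that $|m-i\lambda s|\ge c(1+s)$ for all $s\ge0$. Fix $0\le\chi\in C_c^\infty((-1,1))$ with $\int\chi=1$ and $|\chi''|\le C\chi^{1/p}$. A normalized high power of a bump function has these properties. Put
$$w(x)=L^{-1}\chi(x/L),\qquad h(t)=\int_0^t\!\!\int|u|^pw\,dx\,dt'.$$
Testing with $\phi=\theta(t)w(x)$ gives, for almost every $t$,
$$\int u(t)w\,dx=\int fw\,dx-i\lambda h(t)+i\int_0^t\!\!\int uw''\,dx\,dt'.$$

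As $L\to\infty$, we have $\int fw\,dx\to m$. This holds for trigonometric polynomials by the Riemann–Lebesgue lemma, and hence for their uniform limits. Since $|u|\chi^{1/p}\le1+|u|^p\chi$, the last term has modulus at most $CL^{-2}(2T+h(t))$.

Fix $\varepsilon\in(0,1)$. For $L$ large, it follows that for almost every $t$
$$\Big|\int u(t)w\,dx-(m-i\lambda h(t))\Big|\le\varepsilon c(1+h(t))\le\varepsilon|m-i\lambda h(t)|.$$
Jensen's inequality for the probability measure $w\,dx$ gives $h'\ge(1-\varepsilon)^p|m-i\lambda h|^p$ almost everywhere. Since $h$ is locally absolutely continuous, the substitution in (7) yields
$$(1-\varepsilon)^p\,T\le\int_0^\infty|m-i\lambda s|^{-p}\,ds.$$
Let $\varepsilon\to0$. ∎
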